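\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hx}{\widehat x}
\newcommand{\hy}{\widehat y}

\begin{document}

\title[Sharp heat and Poisson kernel estimates]{Sharp Heat and Poisson Kernel Estimates in the $(k,a)$-generalized Laguerre Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract:}
We determine, up to multiplicative constants, the heat kernel of
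$\mathfrak L=\|x\|^{2-a}\Delta_k$ for every finite reflection group and all
admissible parameters $(k,a)$. The upper and lower bounds are the same explicit
expression, including the Gaussian factor. For $a<2$ the estimate records the
focusing of geodesics at antipodal directions, and for $a>2$ it contains a second
term produced by diffraction at the origin. It follows that the upper bound of
Shi, Han and Liu holds at the endpoint $\sigma=2$, which is optimal, and with
every Gaussian constant below $1/4$ in the intrinsic distance. We also prove a
logarithmic gradient estimate, H\"older continuity with the exponent
$\min\{1,2/a\}$, and two-sided and regularity estimates for the Poisson kernel.

\smallskip\noindent{\bf Keywords:} heat kernel, Poisson kernel, Dunkl kernel,
two-sided estimates}

\tableofcontents

\section{Introduction}\label{sec:intro}

Dunkl operators \cite{Dunkl} are commuting differential-difference operators
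attached to a root system $R\subset\R^n$, its reflection group $G$, and a
multiplicity function $k\ge0$. The sum of their squares is the Dunkl Laplacian
$\Delta_k$. Ben Sa\"id, Kobayashi and {\O}rsted \cite{BKO} added a parameter
$a>0$ and built the $(k,a)$-generalized Laguerre semigroup and Fourier transform
on the operator
\[
\mathfrak L=\|x\|^{2-a}\Delta_k .
\]
This paper concerns the kernel $h_t(x,y)$ of $e^{t\mathfrak L}$ with respect to
\[
dw_{k,a}(x)=\|x\|^{a-2}\prod_{\alpha\in R_+}|\ip{\alpha}{x}|^{2k(\alpha)}\,dx .
\]

Most earlier estimates concern $a=2$. Dziuba\'nski and Hejna \cite{DH} proved
upper and lower bounds for all root systems, with Gaussian constants
$c_u<1/4<c_l$. Matching bounds were obtained by Anker and Trojan \cite{AT} for
dihedral groups, and by Graczyk and Sawyer for $A_2$ \cite{GS2} and for the
invariant kernel of type $A_n$ \cite{GS1}. Langen \cite{Langen} proved upper
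bounds for the Dunkl kernel of any root system, with constants depending on a
regular spectral parameter.

For general $a$ and $k=0$, Aoyama \cite{Aoyama} constructed the heat kernel and
proved positivity and an upper bound. For general $(k,a)$, Shi, Han and Liu
\cite[Theorem~1.1]{SHL} proved that
\begin{equation}\label{eq:SHL}
h_t(x,y)\le\frac{C_\sigma}{V(x,y,\sqrt t)}
\Big(1+\frac{\|\hx-\hy\|}{\sqrt t}\Big)^{-\sigma}e^{-c_\sigma d(x,y)^2/t},
\qquad 0<\sigma<2 .
\end{equation}
Here $\hx=\frac2a\|x\|^{a/2-1}x$, $d(x,y)=\min_{g\in G}\|\hx-g\hy\|$, and $V$ is
the volume defined in Section~\ref{sec:geometry}. This leaves open the endpoint
$\sigma=2$, the Gaussian constant, and lower bounds. We settle all three by
finding the exact order of $h_t$.

As in \cite{SHL}, we assume only that
\[
n\ge1,\qquad a>0,\qquad k\ge0,\qquad n+2\gamma+a-2>0,
\qquad\text{where }\gamma=\sum_{\alpha\in R_+}k(\alpha).
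\]
Roots of multiplicity zero do not enter $\mathfrak L$, and we delete them. Thus
$k>0$ on $R$, and $R$ may be empty. Deleting roots can only increase $d$. We
normalize $\|\alpha\|^2=2$ and put
\[
b=\frac2a,\qquad \lambda=\gamma+\frac{n-2}2,\qquad N=2+2b\lambda>0 .
\]
The number $N$ is the homogeneous dimension $n_{k,a}$ of \cite{SHL}.

Write $\hx=\rho\theta$ and $\hy=s\omega$, with $\rho,s\ge0$ and
$\theta,\omega\in S^{n-1}$. Fix a closed Weyl chamber containing $\theta$. Let
$\omega^+$ be the point of $G\omega$ in this chamber, and let
$\varphi\in[0,\pi]$ be the angle between $\theta$ and $\omega^+$. Define
\[
d_a(x,y)^2=\rho^2+s^2-2\rho s\cos\min\{\varphi/b,\pi\}\quad(n\ge2),
\qquad d_a=d\quad(n=1).
\]
For $n\ge2$, this is the distance between orbits in the cone metric determined
by the principal part of $\mathfrak L$. It is comparable to $d$.

A \emph{chain} is a finite sequence $\eta_0,\dots,\eta_m$ in $G\omega$ in which
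each point is the image of the preceding one under some reflection
$\sigma_\alpha$, $\alpha\in R$. With $\delta(\eta)=\ip{\theta}{\omega^+-\eta}\ge0$,
set for $r\ge0$
\begin{align}
\Theta(r)&=\max\Big\{\prod_{j=0}^m\frac1{1+r\delta(\eta_j)}:\
\eta_0,\dots,\eta_m\text{ is a chain from $\omega$ to $\omega^+$}\Big\},
\label{eq:Theta}\\
\Lambda(r)&=\Theta(r)\prod_{\alpha\in R_+}
\big(1+r\ip{\alpha}{\theta}\ip{\alpha}{\omega^+}\big)^{-k(\alpha)} .
\label{eq:Lambda}
\end{align}
Only the finitely many chains without repetitions matter. The factor $\Theta$
is a variant of the sum over admissible sequences introduced in \cite{DH}.
Finally, put
\[
\zeta=1+\frac{\rho s}{2t},\qquad
r=\begin{cases}
\zeta\,(\pi-\varphi+\zeta^{-1})^{-1},& n\ge2,\ a<2,\\
\zeta,& n=1\text{ or }a=2,\\
\zeta\,(|\varphi-b\pi|+\zeta^{-1/2}),& n\ge2,\ a>2.
\end{cases}
\]

\begin{theorem}\label{thm:heat}
The following estimates hold uniformly in $t>0$ and $x,y\in\R^n$.
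If $n=1$ or $a\le2$, then
\begin{equation}\label{eq:main1}
h_t(x,y)\asymp t^{-N/2}\zeta^{-b\lambda}\,r^\lambda\Lambda(r)\,e^{-d_a(x,y)^2/(4t)} .
\end{equation}
If $n\ge2$ and $a>2$, then
\begin{equation}\label{eq:main2}
\begin{aligned}
h_t(x,y)\asymp t^{-N/2}\zeta^{-b\lambda}\Big\{
&\mathbf 1_{\{\varphi\le b\pi\}}\,r^\lambda\Lambda(r)\,e^{-d_a(x,y)^2/(4t)}\\
&+\zeta^{-1/2}e^{-(\rho+s)^2/(4t)}\int_0^{\zeta/r}\tau^\lambda\Lambda(\tau)\,d\tau\Big\}.
\end{aligned}
\end{equation}
\end{theorem}

The second term of \eqref{eq:main2} is the contribution of paths passing near
the origin. It can dominate even when the first term is present; see
Remark~\ref{rem:example}. In terms of volumes, the theorem has the following
consequence.

\begin{corollary}\label{cor:gauss}
For $0<c<1/4<c'$ there is $C>0$ such that
\begin{equation}\label{eq:gauss}
\frac{C^{-1}\Theta(\zeta)}{V(x,y,\sqrt t)}e^{-c'd_a(x,y)^2/t}\le h_t(x,y)
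\le\frac{C\,\Theta(\zeta)}{V(x,y,\sqrt t)}e^{-c\,d_a(x,y)^2/t}
\end{equation}
and
\begin{equation}\label{eq:endpoint}
h_t(x,y)\le\frac{C}{V(x,y,\sqrt t)}
\Big(1+\frac{\|\hx-\hy\|}{\sqrt t}\Big)^{-2}e^{-c\,d_a(x,y)^2/t}.
\end{equation}
The bound \eqref{eq:endpoint} fails for $c>1/4$. If $k\ne0$, the exponent $2$
cannot be increased.
\end{corollary}

We next turn to spatial regularity, which is not treated in \cite{SHL}. Put
$\beta=\min\{1,2/a\}$.

\begin{theorem}\label{thm:gradient}
For $t>0$, $x\in\R^n$ and $y\ne0$,
\begin{equation}\label{eq:gradient}
\|\nabla_{\hy}\log h_t(x,y)\|\lesssim\frac1{\sqrt t}
\Big(1+\frac{d(x,y)}{\sqrt t}\Big)\Big(1+\frac{\sqrt t}{\|\hy\|}\Big)^{1-\beta}.
\end{equation}
Whenever $\|\hy-\widehat{y'}\|\le\sqrt t$,
\begin{equation}\label{eq:holder}
|h_t(x,y)-h_t(x,y')|\lesssim\Big(\frac{\|\hy-\widehat{y'}\|}{\sqrt t}\Big)^\beta
\Big(1+\frac{d(x,y)}{\sqrt t}\Big)\big(h_t(x,y)+h_t(x,y')\big).
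\end{equation}
The exponent $\beta$ in \eqref{eq:holder} cannot be increased.
\end{theorem}

Subordination transfers these results to the kernel $p_t$ of
$e^{-t\sqrt{-\mathfrak L}}$. Put $n_0=\min\{n,N\}$.

\begin{theorem}\label{thm:poisson}
Uniformly in $t>0$ and $x,y\in\R^n$,
\begin{equation}\label{eq:poisson}
p_t(x,y)\asymp t\int_{t+d(x,y)}^\infty\frac{\Theta(\rho s/\tau^2)}{V(x,y,\tau)}\,\frac{d\tau}{\tau^2}.
\end{equation}
For every integer $m\ge0$ we have $|t^m\partial_t^mp_t(x,y)|\lesssim p_t(x,y)$ and
\begin{equation}\label{eq:poisson-holder}
\big|t^m\partial_t^m[p_t(x,y)-p_t(x,y')]\big|\lesssim
\Big(\frac{\|\hy-\widehat{y'}\|}{t}\Big)^\beta\big(p_t(x,y)+p_t(x,y')\big).
\end{equation}
If $n_0\ne1$, in particular if $n\ge2$, then with $\sigma=\min\{2,1+n_0\}$,
\begin{equation}\label{eq:poisson-endpoint}
p_t(x,y)\lesssim\frac1{V(x,y,t+d(x,y))}\,\frac t{t+d(x,y)}
\Big(\frac{t+d(x,y)}{t+\|\hx-\hy\|}\Big)^\sigma .
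\end{equation}
If $n_0=1$, this holds with the additional factor
$1+\log\frac{t+\|\hx-\hy\|}{t+d(x,y)}$, which cannot be omitted when $k\neq0$.
\end{theorem}

Estimate \eqref{eq:poisson-endpoint} is the endpoint of
\cite[Theorem~1.2]{SHL}. For $a\le2$, \eqref{eq:poisson-holder} shows that
$-t\partial_tp_t$ satisfies the difference conditions of \cite[Lemma~4.1]{SHL},
which remain assumptions there.

For $n\ge2$, the proof of Theorem~\ref{thm:heat} writes $h_t$ as an average of
a Bessel--Gegenbauer series $F_\lambda$ against R\"osler's measure. The main
step is a convolution equation with positive kernel, which reduces the
oscillating series $F_\lambda$ to the planar case $\lambda=0$. We derive it from
the Laplace transform of the series, a tool used for the Fourier kernel by
Constales, De Bie and Lian \cite{CDL}. The averaging step needs matching bounds
for the Dunkl kernel of an arbitrary reflection group. These extend the result
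of \cite{AT}, and we prove them here.

Section~\ref{sec:prelim} collects the background and the series formula for
$h_t$. Section~\ref{sec:aux} estimates $F_\lambda$ and the Dunkl kernel. The
results above are proved in Section~\ref{sec:kernels}.

\subsection{Notation}
We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if $A\lesssim B\lesssim A$.
Constants depend only on $n,a,R,k$ and on explicitly fixed quantities such as
$c,c',m$. In particular, they do not depend on $\theta$ and $\omega$. At the
origin the direction may be chosen arbitrarily. We often write $d,d_a$ for
$d(x,y),d_a(x,y)$. The symbols $I_\nu,K_\nu$ denote modified Bessel functions
and $C_m^\lambda$ the Gegenbauer polynomials. For their standard properties we
refer to \cite[Chapters~10 and~18]{NIST}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dunkl operators and spherical harmonics}
With $\sigma_\alpha x=x-\ip{\alpha}{x}\alpha$, the Dunkl operators are
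\[
T_\xi f(x)=\partial_\xi f(x)+\sum_{\alpha\in R_+}k(\alpha)\ip{\alpha}{\xi}
\frac{f(x)-f(\sigma_\alpha x)}{\ip{\alpha}{x}} .
\]
The Dunkl kernel satisfies $T_\xi E_k(\cdot,y)=\ip{\xi}{y}E_k(\cdot,y)$,
$E_k(0,y)=1$, and $E_k(gx,gy)=E_k(x,y)$ for $g\in G$. By R\"osler's theorem
\cite{Rosler}, the intertwining operator is given by $V_kf(x)=\int f\,d\mu_x$,
where $\mu_x$ is a probability measure on the convex hull of $Gx$. Moreover,
\begin{equation}\label{eq:Rosler}
E_k(r\theta,y)=\int e^{r\ip{\xi}{y}}\,d\mu_\theta(\xi).
\end{equation}

Let $\mathcal H_k^\ell$ be the space of $k$-spherical harmonics of degree $\ell$.
Let $Z_\ell$ be its reproducing kernel for the probability measure on $S^{n-1}$
with density proportional to $\prod_{\alpha\in R_+}|\ip{\alpha}{\theta}|^{2k(\alpha)}$.
For $n\ge2$ and $\lambda>0$, Xu's formula \cite{Xu} reads
\begin{equation}\label{eq:Xu}
Z_\ell(\theta,\omega)=\frac{\ell+\lambda}{\lambda}\int C_\ell^\lambda(\ip{\xi}{\omega})\,d\mu_\theta(\xi).
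\end{equation}
If $n\ge2$ and $\lambda=0$, then $n=2$, $k=0$, $\mu_\theta$ is the point mass at
$\theta$, and $Z_\ell=2\cos\ell\varphi$ for $\ell\ge1$. If $n=1$, then $Z_0=1$,
$Z_1=\theta\omega$, and $Z_\ell=0$ for $\ell\ge2$.

\subsection{Distances, volumes and chains}\label{sec:geometry}
Let $B_a(x,\tau)=\{y:\|\hx-\hy\|<\tau\}$, and let $V(x,y,\tau)$ be the larger of
$w_{k,a}(B_a(x,\tau))$ and $w_{k,a}(B_a(y,\tau))$. By
\cite[Proposition~3.1]{SHL},
\begin{gather}
w_{k,a}(B_a(x,\sqrt t))\asymp t^{N/2}\Big(1+\frac{\rho^2}t\Big)^{(b-1)\lambda}
\prod_{\alpha\in R_+}\Big(1+\frac{\ip{\alpha}{\hx}^2}t\Big)^{k(\alpha)},\label{eq:volume}\\
(\tau'/\tau)^{n_0}\lesssim\frac{V(x,y,\tau')}{V(x,y,\tau)}
\lesssim(\tau'/\tau)^{\max\{n+2\gamma,N\}},\qquad \tau\le\tau'.\label{eq:growth}
\end{gather}

For $\eta\in G\omega$, define $\Theta_\eta$ as in \eqref{eq:Theta}, with chains
starting at $\eta$. We shall use the identity
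\begin{equation}\label{eq:jump}
\delta(\sigma_\alpha\eta)-\delta(\eta)=\ip{\alpha}{\theta}\ip{\alpha}{\eta}.
\end{equation}

\begin{lemma}\label{lem:chains}
Every $\eta\in G\omega$ is joined to $\omega^+$ by a chain of at most $|G|$
points along which $\delta$ does not increase. We call it a descending chain.
Moreover,
\begin{equation}\label{eq:chains}
(1+r\delta(\eta))^{-|G|}\le\Theta_\eta(r)\le(1+r\delta(\eta))^{-1},\qquad
\frac{\Theta_{\sigma_\alpha\eta}(r)}{1+r\delta(\eta)}\le\Theta_\eta(r).
\end{equation}
The functions $\Theta_\eta$ and $\Lambda$ are nonincreasing, and they change by
at most a bounded factor when $r$ is doubled.
\end{lemma}

\begin{proof}
If $\eta\ne\omega^+$, some root $\alpha$ is nonnegative on the chosen chamber and
satisfies $\ip{\alpha}{\eta}<0$. By \eqref{eq:jump}, replacing $\eta$ by
$\sigma_\alpha\eta$ does not increase $\delta$. It strictly increases the inner
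product with a fixed interior point of the chamber. Iteration therefore reaches
$\omega^+$ without repetitions. In particular $\delta\ge0$, and
\eqref{eq:chains} follows. Since deleting a loop does not decrease the product
in \eqref{eq:Theta}, at most $|G|$ factors are needed. This gives the last
assertion.
\end{proof}

It follows that $\cos\varphi=\max_{g\in G}\ip{\theta}{g\omega}$, and hence
\begin{equation}\label{eq:distances}
d_a\asymp d\asymp|\rho-s|+\sqrt{\rho s}\,\varphi,\qquad
\rho\varphi\lesssim d,\qquad
\|\hx-\hy\|^2=d^2+2\rho s\,\delta(\omega).
\end{equation}

\subsection{The heat semigroup}
We use the self-adjoint realization of $\mathfrak L$ from
\cite[Section~3.1]{SHL}. It is shown there that, for $Y\in\mathcal H_k^\ell$, the
operator $e^{t\mathfrak L}$ maps $f(\rho)Y(\theta)$ to
\[
Y(\theta)\int_0^\infty\frac{(\rho s)^{-b\lambda}}{2t}e^{-(\rho^2+s^2)/(4t)}
I_{b(\ell+\lambda)}\Big(\frac{\rho s}{2t}\Big)f(s)s^{N-1}\,ds .
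\]
Put $z=\rho s/(2t)$. Summing over $\ell$, we obtain a constant $c_0>0$ such that
\begin{equation}\label{eq:series}
h_t(x,y)=c_0\,t^{-N/2}z^{-b\lambda}e^{-(\rho^2+s^2)/(4t)}\,\mathcal F(z),
\qquad \mathcal F(z)=\sum_{\ell\ge0}I_{b(\ell+\lambda)}(z)Z_\ell(\theta,\omega).
\end{equation}
Analogous expansions appear in \cite{BKO} and \cite{Aoyama}. For $z>0$,
$u=\cos\vartheta$ with $\vartheta\in[0,\pi]$, and $\lambda>0$, define
\[
F_\lambda(z,u)=\sum_{m\ge0}\frac{m+\lambda}\lambda I_{b(m+\lambda)}(z)C_m^\lambda(u),
\qquad
F_0(z,u)=\sum_{m\in\Z}I_{b|m|}(z)e^{im\vartheta}.
\]
For $n\ge2$, formula \eqref{eq:Xu} gives
\begin{equation}\label{eq:average}
\mathcal F(z)=\int F_\lambda(z,\ip{\xi}{\omega})\,d\mu_\theta(\xi),
\end{equation}
and $-1\le\ip{\xi}{\omega}\le\cos\varphi$ on the support of $\mu_\theta$.

We have $I_\nu(z)\le(z/2)^\nu e^z/\Gamma(\nu+1)$ for $\nu\ge0$, and
$|C_m^\lambda(u)|\le C_m^\lambda(1)$, which grows at most polynomially in $m$.
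Thus the series converge locally uniformly and may be differentiated termwise.
In particular, \eqref{eq:series} is a continuous version of the kernel, and we
always use this version. From $(C_m^\lambda)'=2\lambda C_{m-1}^{\lambda+1}$ and
its Chebyshev analogue,
\begin{equation}\label{eq:shift}
\partial_uF_\lambda=2(\lambda+1)F_{\lambda+1},\qquad\lambda\ge0 .
\end{equation}
The function $z^{-b\lambda}F_\lambda$ extends continuously to $z=0$, where it
equals a positive constant.

\section{Estimates for the scalar kernel and the Dunkl kernel}\label{sec:aux}

\subsection{The planar kernel}
For $u=\cos\vartheta$, put
\[
\chi(u)=\cos\min\{\vartheta/b,\pi\},\qquad
\kappa(z,u)=\big(1+\sqrt z\,(\vartheta-b\pi)_+\big)^{-1}.
\]
Thus $\kappa=1$ unless $b<1$ and $\vartheta>b\pi$. The next proof uses Carslaw's
formula for a flat cone \cite{Carslaw}, which we verify for completeness.

\begin{lemma}\label{lem:planar}
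$F_0(z,u)\asymp e^{z\chi(u)}\kappa(z,u)$ for all $z>0$ and $u\in[-1,1]$.
\end{lemma}

\begin{proof}
Fix $z>0$. For $\epsilon\neq0$ and $\psi\ne\pm\pi$, define
\begin{gather*}
g(\epsilon)=\frac1\pi\int_0^\infty e^{-z(\cosh\tau-1)}\frac{\epsilon}{\epsilon^2+\tau^2}\,d\tau,\\
K(\psi)=e^{z\cos\psi}\mathbf 1_{\{|\psi|<\pi\}}-e^{-z}\big(g(\pi-\psi)+g(\pi+\psi)\big).
\end{gather*}
The function $g$ is odd. Introduce the probability measure
$dP=z\sinh\tau\,e^{-z(\cosh\tau-1)}d\tau$ on $(0,\infty)$. Integration by parts
gives, for $\epsilon>0$,
\[
g(\epsilon)=\frac1\pi\int\arctan\frac\tau\epsilon\,dP(\tau),\qquad
-g'(\epsilon)=\frac1\pi\int\frac{\tau}{\tau^2+\epsilon^2}\,dP(\tau).
\]
Hence $g$ decreases strictly from $1/2$ to $0$ on $(0,\infty)$. It follows that
$K$ extends to a continuous, even, strictly positive function on $\R$, and that
$K(\psi)=O(\psi^{-2})$ at infinity.

To compute its Fourier transform, consider
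\[
D_\tau(\psi)=\frac1\pi\Big[\frac{\pi-\psi}{(\pi-\psi)^2+\tau^2}+\frac{\pi+\psi}{(\pi+\psi)^2+\tau^2}\Big]
=\frac2\pi\int_0^\infty e^{-\nu\tau}\sin\nu\pi\cos\nu\psi\,d\nu .
\]
We have $\|D_\tau\|_{L^1(\R)}\lesssim1+\log(1+1/\tau)$. By Fourier inversion,
$\int_\R D_\tau(\psi)\cos\nu\psi\,d\psi=2e^{-\nu\tau}\sin\nu\pi$ for $\nu\ge0$.
Fubini's theorem and Schl\"afli's integral \cite[10.32.4]{NIST} yield
\[
\int_\R K(\psi)\cos\nu\psi\,d\psi
=2\int_0^\pi e^{z\cos\psi}\cos\nu\psi\,d\psi-2\sin\nu\pi\int_0^\infty e^{-z\cosh\tau-\nu\tau}d\tau
=2\pi I_\nu(z).
\]
Comparing Fourier coefficients of continuous periodic functions, we obtain
\begin{equation}\label{eq:Carslaw}
F_0(z,\cos\vartheta)=\frac1b\sum_{j\in\Z}K\Big(\frac{\vartheta+2\pi j}b\Big)>0 .
\end{equation}
For $z\le1$ the lemma now follows by compactness.

Let $z\ge1$. Then $P([z^{-1/2},2z^{-1/2}])\ge e^{-4}$ and
$\int\tau^{\pm1}dP\lesssim z^{\mp1/2}$. Therefore
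$-g'(\epsilon)\asymp\sqrt z\,(1+\sqrt z\,\epsilon)^{-2}$. Also, $g(\pi)$ is at
most its value for $z=1$, which is less than $1/2$. Consequently,
\[
K(\psi)\asymp e^{z\cos\psi}\quad(0\le\psi\le\pi),\qquad
K(\psi)\asymp\frac{e^{-z}}{\psi\,(1+\sqrt z\,(\psi-\pi))}\quad(\psi\ge\pi).
\]
So $K$ is decreasing on $[0,\infty)$ up to a constant factor. The term $j=0$ in
\eqref{eq:Carslaw} is comparable to $e^{z\chi(u)}\kappa(z,u)$, which is at least
a constant times $e^{-z}z^{-1/2}$. The terms with
$|\vartheta+2\pi j|\ge2\pi b$ sum to $O(e^{-z}z^{-1/2})$. There are boundedly
many other terms. Each is controlled by the term $j=0$, since
$|\vartheta+2\pi j|\ge\vartheta$.
\end{proof}

\subsection{A convolution equation}
In this subsection $\lambda\ge0$ is an arbitrary fixed number. When $b<1$ we
write $u_*=\cos b\pi$.

\begin{proposition}\label{prop:scalar}
We have $F_\lambda(z,u)\asymp z^{b\lambda}$ for $0<z\le1$. For $z\ge1$,
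\[
F_\lambda(z,u)\asymp e^{z\chi(u)}\kappa(z,u)M(z,u)^\lambda,\qquad
M(z,u)=\begin{cases}
z\,(\sqrt{1+u}+z^{-1})^{-1},& b>1,\\
z,& b=1,\\
z\,(u-u_*+z^{-1/2}),& b<1,\ u\ge u_*,\\
(u_*-u+z^{-1/2})^{-1},& b<1,\ u<u_*.
\end{cases}
\]
In the last case, $\kappa(z,u)\asymp z^{-1/2}M(z,u)$.
\end{proposition}

\begin{proof}
Define $T$ on $[-1,\infty)$ by $T(\cos\psi)=\cos b\psi$ for $0\le\psi\le\pi$ and
$T(\cosh w)=\cosh bw$ for $w\ge0$. It is real analytic on $(-1,\infty)$ and
strictly increasing on $[\chi(-1),\infty)$. We have $T(\chi(u))=u$, unless $b<1$
and $u<u_*$, in which case $T(\chi(u))=u_*$. Since
$T'(\cos\psi)=b\sin b\psi/\sin\psi$, we have on $(\chi(-1),2]$
\[
T'(q)\asymp q-\chi(-1)\quad(b>1),\qquad T'(q)\asymp(1+q)^{-1/2}\quad(b<1).
\]
Integration gives $\chi(u)-\chi(-1)\asymp\sqrt{1+u}$ for $b>1$, and
$1+\chi(u)\asymp(u-u_*)^2$ for $b<1$, $u\ge u_*$. Hence
\begin{equation}\label{eq:chi}
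\chi'(u)\asymp(1+u)^{-1/2}\quad(b>1),\qquad\chi'(u)\asymp u-u_*\quad(b<1,\ u>u_*).
\end{equation}
Integrating $T'$ over $[\chi(u),\chi(u)+1/z]$, we find in all four cases that
\begin{equation}\label{eq:M}
T(\chi(u)+1/z)-u\asymp M(z,u)^{-1},\qquad z\ge1.
\end{equation}
The assertion about $\kappa$ follows from $|\vartheta-b\pi|\asymp|u-u_*|$.

By Lemma~\ref{lem:planar}, we may assume $\lambda>0$. For $q=\cosh w>1$, use
the formulas
\[
\int_0^\infty e^{-qz}I_\nu(z)\,\frac{dz}z=\frac{e^{-\nu w}}\nu\quad(\nu>0),\qquad
\int_0^\infty e^{-qz}I_\nu(z)\,dz=\frac{e^{-\nu w}}{\sinh w}\quad(\nu\ge0)
\]
and the generating function of the Gegenbauer polynomials. The resulting series
converge absolutely, and
\begin{equation}\label{eq:Laplace}
\int_0^\infty e^{-qz}F_\lambda(z,u)\,\frac{dz}z=\frac{(2T(q)-2u)^{-\lambda}}{b\lambda},\qquad
\int_0^\infty e^{-qz}F_0(z,u)\,dz=\frac{T'(q)}{b\,(T(q)-u)} .
\end{equation}
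Differentiate the first identity in $q$. By the second identity and uniqueness
of the Laplace transform,
\begin{equation}\label{eq:convolution}
F_\lambda(z,u)=b\lambda\int_0^zF_0(z-\tau,u)F_\lambda(\tau,u)\,\frac{d\tau}\tau .
\end{equation}
This has the form of the classical equation for an infinitely divisible density
on the half-line \cite[Section~51]{Sato}. Since $F_0>0$ and $F_\lambda>0$ for
small $z$, the function $F_\lambda(\cdot,u)$ has no first zero. Thus
$F_\lambda>0$, and the estimate for $z\le1$ follows by compactness.

Fix $u$, and write $\kappa(z)=\kappa(z,u)$,
\[
f(z)=e^{-z\chi(u)}F_\lambda(z,u),\qquad U(z)=\int_0^zf(\tau)\,\frac{d\tau}\tau .
\]
By \eqref{eq:convolution} and Lemma~\ref{lem:planar},
$f(z)\asymp\int_0^z\kappa(z-\tau)\,dU(\tau)$. As $\kappa$ is nonincreasing and at
most one,
\[
\kappa(z)U(z)\lesssim f(z)=zU'(z)\le C_0U(z),
\]
where $C_0$ is independent of $u$. Next, $\sqrt z\,\kappa(z)$ is nondecreasing.
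Splitting the integral at $z/2$ therefore gives
\[
f(z)\lesssim\kappa(z/2)U(z)+\frac{2C_0U(z)}z\int_0^{z/2}\kappa(\tau)\,d\tau
\lesssim\kappa(z)U(z).
\]
Hence $f\asymp\kappa U$. The inequality $zU'\le C_0U$ also shows that
$U(\tau z)\le\tau^{C_0}U(z)$ for $\tau\ge1$. It follows that
\[
\int_0^\infty e^{-\tau/z}\,dU(\tau)=\int_0^\infty e^{-\tau}U(\tau z)\,d\tau\asymp U(z).
\]
In particular, the first integral in \eqref{eq:Laplace} converges for all
$q>\chi(u)$. Both sides of that identity are real analytic there, so it remains
valid. Taking $q=\chi(u)+1/z$ and using \eqref{eq:M}, we obtain
$U(z)\asymp M(z,u)^\lambda$ for $z\ge1$.
\end{proof}

\subsection{The Dunkl kernel}
The differential system used below appears in \cite{RdJ,AT}. The maximum
principle in Step~2 is in the spirit of \cite{AT}, and the iteration in Step~3
is in the spirit of \cite{DH}.

\begin{proposition}\label{prop:dunkl}
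Uniformly in $\theta,\omega\in S^{n-1}$ and $r\ge0$,
\[
e^{-r\cos\varphi}E_k(r\theta,\omega)\asymp\Lambda(r).
\]
\end{proposition}

\begin{proof}
The case of empty $R$ is trivial. Otherwise let $k_*=\min k>0$. For
$\eta\in G\omega$, put $e_\eta(r)=e^{-r\cos\varphi}E_k(r\theta,\eta)$ and
$e_+=e_{\omega^+}$. The eigenvalue equation at $r\theta$ in the direction
$\xi=r\theta$ reads
\begin{equation}\label{eq:system}
re_\eta'=-(\gamma+r\delta(\eta))e_\eta+\sum_{\alpha\in R_+}k(\alpha)e_{\sigma_\alpha\eta},
\qquad e_\eta(0)=1 .
\end{equation}

\emph{Step 1: $e_\eta\gtrsim\Theta_\eta e_+$.} By \eqref{eq:Rosler}, each
$e_\eta$ is positive and nonincreasing. Hence \eqref{eq:system} gives
\begin{equation}\label{eq:neighbor}
k_*e_{\sigma_\alpha\eta}\le(\gamma+r\delta(\eta))e_\eta .
\end{equation}
Iteration along an optimal chain without repetitions proves the claim. We also
note that $re_+'\ge-\gamma e_+$, so $e_+(r/2)\le2^\gamma e_+(r)$.

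\emph{Step 2: $e_\eta\lesssim e_+$.} If $r\delta(\eta)\le\gamma$, apply
\eqref{eq:neighbor} backwards along a descending chain. This gives
$e_\eta(r)\le C_1e_+(r)$ with $C_1=(2\gamma/k_*)^{|G|}$. Suppose that
$\max_\eta e_\eta/e_+$ first reaches $C_1+1$ at some $r>0$, with maximizer $\eta$.
Then $r\delta(\eta)>\gamma$ and $(e_\eta/e_+)'(r)\ge0$. But maximality and
\eqref{eq:system} give
\[
re_\eta'/e_\eta\le-r\delta(\eta)<-\gamma\le re_+'/e_+,
\]
a contradiction.

\emph{Step 3: $e_\eta\lesssim\Theta_\eta e_+$.} Multiply \eqref{eq:system} by
$e^{r\delta(\eta)}/r$ and integrate over $[r/2,r]$. By monotonicity,
\begin{equation}\label{eq:iterate}
e_\eta(r)\lesssim e^{-r\delta(\eta)/2}e_\eta(r/2)
+\frac1{1+r\delta(\eta)}\max_\alpha e_{\sigma_\alpha\eta}(r/2).
\end{equation}
Let $\Theta_\eta^{(m)}$ be the maximum of $\prod_{j<m}(1+r\delta(\eta_j))^{-1}$
over all chains of $m$ points starting at $\eta$, with any endpoint. Put
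$\Theta^{(0)}_\eta=1$. The first term in \eqref{eq:iterate} is
$O(\Theta_\eta(r)e_+(r))$, by Step~2 and \eqref{eq:chains}. Induction on $m$,
starting from Step~2 and using Lemma~\ref{lem:chains}, therefore gives
\[
e_\eta\le C_m\big(\Theta_\eta+\Theta_\eta^{(m)}\big)e_+ .
\]
Take $m=|G|^2$. In a chain of $m$ points, some point $\eta'$ occurs at least
$|G|$ times, for the first time at an index $j_0$. By \eqref{eq:chains}, the
product along the chain is at most
$\Theta_{\eta'}\prod_{j<j_0}(1+r\delta(\eta_j))^{-1}\le\Theta_\eta$. Thus
$\Theta_\eta^{(m)}\le\Theta_\eta$.

\emph{Step 4: a counting identity.} Fix $r>0$, and put
\[
A=\{\eta:r\delta(\eta)\le1\},\qquad
L(\eta)=\sum_{\alpha\in R_+,\ \sigma_\alpha\eta\notin A}k(\alpha),\qquad
\mathcal E(r)=\sum_{\delta(\eta)>0}\min\Big\{r\delta(\eta),\frac1{r\delta(\eta)}\Big\}.
\]
Note that $\int_0^\infty\mathcal E(r)\,dr/r\le2|G|$. We claim that $L$ is
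constant on $A$ if $\mathcal E(r)<1/3$.

In that case, each $r\delta(\eta)$ is less than $1/3$ or greater than $3$. Call
a real number \emph{small} if its modulus is less than $1/3$, and \emph{large}
if its modulus exceeds $8/3$. By \eqref{eq:jump}, for $\eta\in A$ the number
$r\ip{\alpha}{\theta}\ip{\alpha}{\eta}$ is small if $\sigma_\alpha\eta\in A$, and
large otherwise. A descending chain starting in $A$ stays in $A$. It thus
suffices to compare two points $\eta$ and $\eta'=\sigma_{\alpha_0}\eta$ of $A$.
For $\alpha\in R$, put $\alpha'=\sigma_{\alpha_0}\alpha$ and
\[
\begin{aligned}
P&=r\ip{\alpha}{\theta}\ip{\alpha}{\eta},& Q&=r\ip{\alpha'}{\theta}\ip{\alpha'}{\eta},\\
P'&=r\ip{\alpha}{\theta}\ip{\alpha}{\eta'},& Q'&=r\ip{\alpha'}{\theta}\ip{\alpha'}{\eta'}.
\end{aligned}
\]
Since $\ip{\alpha}{\eta'}=\ip{\alpha'}{\eta}$ and
$\ip{\alpha'}{\eta'}=\ip{\alpha}{\eta}$,
\[
PQ=P'Q',\qquad
|P+Q-P'-Q'|=\ip{\alpha}{\alpha_0}^2\,r|\ip{\alpha_0}{\theta}\ip{\alpha_0}{\eta}|<4/3 .
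\]
If $P$ and $Q$ are small, then one of $P',Q'$ is small. The other has modulus
less than $7/3$, so it is small too. Suppose next that $P$ and $Q$ are large,
and let $B=\max\{|P|,|Q|\}$. If one of $P',Q'$ were small, we would have
$|P'Q'|<(2B+5/3)/3<B<|PQ|$, which is impossible. By symmetry, the pairs $(P,Q)$
and $(P',Q')$ have equally many large entries. Multiply these counts by
$k(\alpha)=k(\alpha')$ and sum over $\alpha\in R$. The result is
$4L(\eta)=4L(\eta')$, which proves the claim. Since $0\le L\le\gamma$, we
conclude that for every $r>0$,
\begin{equation}\label{eq:count}
|L(\eta)-L(\omega^+)|\le3\gamma\,\mathcal E(r),\qquad\eta\in A .
\end{equation}

\emph{Step 5: the size of $e_+$.} Put $\psi_\eta=(1+r\delta(\eta))^{-1}$ and
$\Phi=\sum_\eta\psi_\eta e_\eta$. Then $\Phi\asymp e_+$ by Step~2, and
\eqref{eq:system} gives
\[
r\Phi'=\sum_\eta e_\eta\Big[-r\delta(\eta)(\psi_\eta+\psi_\eta^2)
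+\sum_{\alpha\in R_+}k(\alpha)(\psi_{\sigma_\alpha\eta}-\psi_\eta)\Big].
\]
By Step~3, $e_\eta\lesssim\psi_\eta\Phi$. Thus
$r\delta(\eta)\psi_\eta e_\eta\lesssim\mathcal E\Phi$ for every $\eta$, and
$e_\eta\lesssim\mathcal E\Phi$ for $\eta\notin A$. Also,
$|\psi_\eta-\mathbf 1_A(\eta)|\le\mathcal E$. Together with \eqref{eq:count},
these bounds show that
\[
r\Phi'=-\sum_{\eta\in A}L(\eta)e_\eta+O(\mathcal E\Phi)
=\big(-L(\omega^+)+O(\mathcal E)\big)\Phi .
\]
By \eqref{eq:jump}, $L(\omega^+)$ is the sum of $k(\alpha)$ over the positive
roots with $r\ip{\alpha}{\theta}\ip{\alpha}{\omega^+}>1$. Integration against
$dr/r$ yields
\[
e_+(r)\asymp\Phi(r)\asymp\prod_{\alpha\in R_+}
\max\{1,r\ip{\alpha}{\theta}\ip{\alpha}{\omega^+}\}^{-k(\alpha)} .
\]
Steps~1 and~3, with $\eta=\omega$, complete the proof.
\end{proof}

\section{\texorpdfstring{The $(k,a)$-heat and Poisson kernels}{The (k,a)-heat and Poisson kernels}}\label{sec:kernels}

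\subsection{Heat kernel estimates}
Let $n\ge2$ and $z\ge1$, so that $\zeta\asymp z$. Put $u_0=\cos\varphi$ and
$\chi_0=\chi(u_0)$, and write $v=u_0-u$ for $-1\le u\le u_0$. When $b<1$, put
also $\epsilon=|u_0-u_*|+z^{-1/2}$. Up to bounded factors, the number $r$ of
Theorem~\ref{thm:heat} equals $M(z,u_0)$ for $b\ge1$, and $z\epsilon$ for $b<1$.
We use these values of $r$ in the next lemma. Define
\[
X=e^{z\chi_0}r^\lambda,\qquad
Y(v)=\begin{cases}0,& b\ge1,\\ e^{-z}z^{-1/2}(\epsilon+v)^{-\lambda-1},& b<1.\end{cases}
\]

\begin{lemma}\label{lem:profile}
There are $c,C>0$ such that, if $\varphi\le b\pi$, then
\[
Xe^{-Crv}+Y(v)\lesssim F_\lambda(z,u)\lesssim Xe^{-crv}+Y(v),\qquad-1\le u\le u_0 .
\]
If $\varphi>b\pi$, then $F_\lambda(z,u)\asymp Y(v)$ for $-1\le u\le u_0$.
\end{lemma}

\begin{proof}
The case $b=1$ and the case $\varphi>b\pi$ are immediate from
Proposition~\ref{prop:scalar}.

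\emph{Case 1: $b>1$.} Put $B=z(\sqrt{1+u_0}-\sqrt{1+u})$. By \eqref{eq:chi},
$z(\chi_0-\chi(u))\asymp B$. We have $rv\le2B$. Also $B\le1+2rv$, as one sees by
distinguishing whether $z\sqrt{1+u_0}\le1$. Finally,
$1\le M(z,u)/r\le1+B$. The assertion now follows from
Proposition~\ref{prop:scalar}.

In the remaining cases, $b<1$ and $\Delta:=u_0-u_*\ge0$. Note that $r\ge\sqrt z$
and $Y\le e^{-z}z^{\lambda/2}$.

\emph{Case 2: $v\le\Delta$.} Here $F_\lambda\asymp e^{z\chi(u)}(z(\epsilon-v))^\lambda$,
and $\chi_0-\chi(u)\asymp v\Delta$ by \eqref{eq:chi}. Moreover,
\[
zv\Delta\le rv=zv\Delta+\sqrt z\,v\le1+2zv\Delta,\qquad
1\le\frac\epsilon{\epsilon-v}\le1+\sqrt z\,v\le1+rv .
\]
Hence $Xe^{-Crv}\lesssim F_\lambda\lesssim Xe^{-crv}$. We also have
$F_\lambda\gtrsim e^{-z}z^{\lambda/2}\ge Y$.

\emph{Case 3: $v>\Delta$.} Here
\[
F_\lambda\asymp e^{-z}z^{\lambda/2}\big(1+\sqrt z\,(v-\Delta)\big)^{-\lambda-1}\ge Y(v).
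\]
If $v\ge2\epsilon$, then $v-\Delta\ge(\epsilon+v)/3$, so $F_\lambda\lesssim Y$.
If $v\le2\epsilon$, then $rv\le4+4z\Delta^2\lesssim1+z(1+\chi_0)$, so
\[
F_\lambda\lesssim e^{-z}r^\lambda=Xe^{-z(1+\chi_0)}\lesssim Xe^{-crv}.
\]
For the remaining lower bound, note that $z(1+\chi_0)\asymp z\Delta^2\le rv$.
Both $r/\sqrt z=1+\sqrt z\,\Delta$ and $1+\sqrt z\,(v-\Delta)$ are at most
$1+rv$. Thus $F_\lambda\gtrsim Xe^{-Crv}(1+rv)^{-2\lambda-1}$, and it suffices to
increase $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
Suppose first that $n\ge2$. If $z\le1$, then \eqref{eq:series},
\eqref{eq:average} and Proposition~\ref{prop:scalar} give
$h_t\asymp t^{-N/2}e^{-(\rho^2+s^2)/(4t)}$. This is the asserted estimate, since
$\zeta\asymp r\asymp1$ and $\Lambda\asymp1$ on bounded intervals.

Let $z\ge1$, and put $v=u_0-\ip{\xi}{\omega}$. By \eqref{eq:Rosler} and
Proposition~\ref{prop:dunkl},
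\begin{equation}\label{eq:laplace-mu}
\int e^{-\tau v}\,d\mu_\theta(\xi)\asymp\Lambda(\tau),\qquad\tau\ge0 .
\end{equation}
Since $\Lambda$ is nonincreasing, Tonelli's theorem then gives
\[
\int\frac{d\mu_\theta(\xi)}{(\epsilon+v)^{\lambda+1}}
\asymp\int_0^\infty\tau^\lambda e^{-\epsilon\tau}\Lambda(\tau)\,d\tau
\asymp\int_0^{1/\epsilon}\tau^\lambda\Lambda(\tau)\,d\tau .
\]
Integrate Lemma~\ref{lem:profile} against $\mu_\theta$, and use
$\Lambda(cr)\asymp\Lambda(Cr)\asymp\Lambda(r)$. We obtain
\begin{equation}\label{eq:F}
\mathcal F(z)\asymp\mathbf 1_{\{\varphi\le b\pi\}}e^{z\chi_0}r^\lambda\Lambda(r)
+\mathbf 1_{\{b<1\}}e^{-z}z^{-1/2}\int_0^{1/\epsilon}\tau^\lambda\Lambda(\tau)\,d\tau .
\end{equation}
For $b<1$ we have $1/\epsilon\asymp\zeta/r$. Since
$\rho^2+s^2-4tz\chi_0=d_a^2$ and $\rho^2+s^2+4tz=(\rho+s)^2$, substitution in
\eqref{eq:series} proves \eqref{eq:main1} and \eqref{eq:main2}.

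Now let $n=1$. Then $\lambda=\gamma-1/2$, $b\lambda>-1$, and
$\mathcal F=I_{b\lambda}+\theta\omega\,I_{b(\lambda+1)}$. Recall that $I_\nu(z)$
decreases strictly in $\nu\ge0$, and that
$I_{-\nu}-I_\nu=\frac2\pi\sin(\nu\pi)K_\nu>0$ for $0<\nu<1$. Hence
$\mathcal F>0$, and $\mathcal F\asymp z^{b\lambda}$ for $z\le1$. For large $z$ we
use
\[
I_\nu(z)=\frac{e^z}{\sqrt{2\pi z}}\Big(1-\frac{4\nu^2-1}{8z}+O(z^{-2})\Big),
\qquad K_\nu(z)\asymp e^{-z}z^{-1/2}.
\]
For $z\ge1$, these give
\[
\mathcal F(z)\asymp\begin{cases}
e^zz^{-1/2},&\theta\omega=1,\\
e^zz^{-3/2},&\theta\omega=-1,\ \gamma>0,\\
e^{-z}z^{-1/2},&\theta\omega=-1,\ \gamma=0.
\end{cases}
\]
In each case $\mathcal F(z)\asymp e^{z\cos\varphi}z^\lambda\Lambda(z)$, which
proves \eqref{eq:main1}.
\end{proof}

\begin{remark}\label{rem:example}
Let $G=\Z_2^n$, $n\ge2$, and $a>4$. Fix $\theta$ and $\omega^+$ in the open
positive orthant with $\varphi=b\pi$, and take $\omega=-\omega^+$. Then
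$\Lambda(\tau)\asymp(1+\tau)^{-\gamma-n}$, with constants depending on these
directions. Moreover, $r=\zeta^{1/2}$ and $d_a=\rho+s$. As $\zeta\to\infty$, the
second term of \eqref{eq:main2} exceeds the first by a factor comparable to
$\zeta^{n/4}$.
\end{remark}

Put $\varphi_1=\frac\pi2\min\{1,b\}$. If $\varphi\le\varphi_1$, then
$r\asymp\zeta$ and $\chi_0\ge0$.

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
Write $A\approx B$ if $A/B$ and $B/A$ are bounded by a constant times a fixed
power of $1+d^2/t$. We first show that
\begin{equation}\label{eq:simple}
h_t(x,y)\approx t^{-N/2}\zeta^{(1-b)\lambda}\Lambda(\zeta)e^{-d_a^2/(4t)} .
\end{equation}
For $n=1$ this is \eqref{eq:main1}, so let $n\ge2$. If $\varphi\le\varphi_1$, the
second term in the braces in \eqref{eq:main2} is $O(e^{-z}e^{-d_a^2/(4t)})$. It
is absorbed by the first, because $\Lambda(\zeta)\gtrsim\zeta^{-\gamma-|G|}$.
Thus \eqref{eq:simple} holds, even with $\asymp$. If $\varphi>\varphi_1$, then
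$\zeta\approx1$ by \eqref{eq:distances}. All non-exponential factors in
Theorem~\ref{thm:heat}, other than $t^{-N/2}$ and the indicator, are then
$\approx1$. Since $d_a\le\rho+s$, with equality when $\varphi\ge b\pi$, we again
obtain \eqref{eq:simple}.

For $p,q\ge0$, the ratio $(1+p^2)/(1+pq)$ and its reciprocal are
$O((1+|p-q|)^2)$. Apply this in \eqref{eq:volume} to the pairs
\[
t^{-1/2}(\rho,s)\qquad\text{and}\qquad
t^{-1/2}\big(\rho|\ip{\alpha}{\theta}|,\,s|\ip{\alpha}{\omega^+}|\big),
\]
whose entries differ by $O(d/\sqrt t)$. Doing the same for the ball centered at
$y$, we get
\[
V(x,y,\sqrt t)\approx t^{N/2}\zeta^{(b-1)\lambda}
\prod_{\alpha\in R_+}\big(1+\zeta\ip{\alpha}{\theta}\ip{\alpha}{\omega^+}\big)^{k(\alpha)} .
\]
Hence $h_t\approx\Theta(\zeta)V(x,y,\sqrt t)^{-1}e^{-d_a^2/(4t)}$. Since
$d\asymp d_a$, this proves \eqref{eq:gauss}. By \eqref{eq:chains} and
\eqref{eq:distances},
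\[
\Theta(\zeta)\le\frac1{1+z\delta(\omega)}\lesssim\frac{1+d^2/t}{1+\|\hx-\hy\|^2/t},
\]
and \eqref{eq:endpoint} follows.

For optimality, first take $\omega=\theta$ and let $|\rho-s|\to\infty$. Then
$\Theta=1$ and $d_a=\|\hx-\hy\|$, so \eqref{eq:gauss} excludes $c>1/4$. Next,
take $y=\sigma_\alpha x$. Then $d_a=0$ and
$\Theta(\zeta)=(1+\zeta\delta(\omega))^{-1}\asymp(1+\|\hx-\hy\|^2/t)^{-1}$. Thus
\eqref{eq:gauss} excludes exponents greater than $2$.
\end{proof}

\subsection{Gradient and H\"older estimates}
For $\lambda\ge0$, put $\Psi(z,u)=z^{-b\lambda}e^{-z}F_\lambda(z,u)$.

\begin{lemma}\label{lem:derivative}
Uniformly in $u\in[-1,1]$,
\[
\frac{z|\partial_z\Psi|+\sqrt{1-u^2}\,|\partial_u\Psi|}{\Psi}\lesssim
\begin{cases}z^\beta,&0<z\le1,\\1+z\sqrt{1-u},&z\ge1.\end{cases}
\]
\end{lemma}

\begin{proof}
For $z\le1$, use $\Psi\asymp1$ and differentiate the series termwise. Let
$z\ge1$, write $F=F_\lambda$, and denote $z$-derivatives by primes. By
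\eqref{eq:shift} and Proposition~\ref{prop:scalar},
\[
\partial_uF\asymp MF,\qquad\partial_u^2F\asymp M^2F,\qquad
M\lesssim\frac z{\sqrt{1+u}+z^{-1}} .
\]
Thus $\sqrt{1-u^2}\,M\lesssim z\sqrt{1-u}$, which bounds the $u$-derivative.
Also, $M\lesssim z+z^2(1-u)$. The Bessel and Gegenbauer equations give
\[
z^2F''+zF'-z^2F=S,\qquad
S=b^2\big(\lambda^2F+(2\lambda+1)u\,\partial_uF-(1-u^2)\partial_u^2F\big),
\]
and therefore $|S|\lesssim z(1+z(1-u))F$. It suffices to prove that
\begin{equation}\label{eq:radial}
z|F'-F|\lesssim(1+z(1-u))F .
\end{equation}

If $u\ge\cos\varphi_1$, then $F\asymp z^\lambda e^{z\chi(u)}$ with $\chi(u)\ge0$.
Integrate the identity $\big(ze^z(F'-F)\big)'=e^z(S/z-F)$ over $[1,z]$. This gives
\[
ze^z|F'-F|\lesssim1+(1+z(1-u))\int_1^z\tau^\lambda e^{\tau(1+\chi(u))}\,d\tau
\lesssim(1+z(1-u))e^zF .
\]
If $u<\cos\varphi_1$, then $1-u\asymp1$. The function $W=\sqrt z\,F$ satisfies
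$|W''|\lesssim W$. By Proposition~\ref{prop:scalar}, it varies by a bounded
factor on $[z,z+1]$. Taylor's formula on this interval gives $|W'|\lesssim W$.
Hence $|F'|\lesssim F$, and \eqref{eq:radial} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gradient}]
We first prove that
\begin{equation}\label{eq:pregradient}
\|\nabla_{\hy}\log h_t\|\lesssim\frac{|\rho-s|}t+\frac1s
\begin{cases}z^\beta,&z\le1,\\\sqrt z+z\varphi,&z\ge1.\end{cases}
\end{equation}
Let $n\ge2$. With $u=\ip{\xi}{\omega}$, we have
\[
h_t=c_0\,t^{-N/2}e^{-(\rho-s)^2/(4t)}\int\Psi(z,u)\,d\mu_\theta(\xi).
\]
The measure does not depend on $y$. Since $\|\xi\|\le1$, the spherical gradient
of $u$ in $\omega$ has length at most $\sqrt{1-u^2}$. By
Lemma~\ref{lem:derivative}, it remains to show that, for $z\ge1$,
\begin{equation}\label{eq:moment}
\int\sqrt{1-u}\,F_\lambda(z,u)\,d\mu_\theta\lesssim(\varphi+z^{-1/2})\mathcal F(z).
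\end{equation}
This is trivial if $\varphi>\varphi_1$. If $\varphi\le\varphi_1$, then
$r\asymp z$ and $\chi_0\ge0$. As $v\le2$, we have
$Y\le e^{z\chi_0}z^\lambda e^{-zv/2}$. Lemma~\ref{lem:profile} thus gives
$F_\lambda\lesssim e^{z\chi_0}z^\lambda e^{-czv}$. Now use
\[
\sqrt{1-u}\le\varphi+\sqrt v,\qquad\sqrt v\,e^{-czv}\lesssim z^{-1/2}e^{-czv/2}.
\]
By \eqref{eq:laplace-mu} and \eqref{eq:F}, we obtain \eqref{eq:moment}.

For $n=1$, put $\Psi=z^{-b\lambda}e^{-z}\mathcal F$. The power series gives
$z\Psi'/\Psi=O(z^\beta)$ for $z\le1$. The asymptotic expansions of $I_\nu$ and
$K_\nu$ hold in a sector and may therefore be differentiated. They give
$z\Psi'/\Psi=O(1)$ for $z\ge1$, except when $\gamma=0$ and $\theta\omega=-1$. In
that case $z\Psi'/\Psi=O(z)$ and $\varphi=\pi$. So \eqref{eq:pregradient} holds
for $n=1$ as well.

If $z\le1$, then $\rho\le d+\sqrt{2t}$, and
\[
\frac{z^\beta}s\le\frac1{\sqrt t}\Big(\frac\rho{\sqrt t}\Big)^\beta\Big(\frac{\sqrt t}s\Big)^{1-\beta}
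\lesssim\frac1{\sqrt t}\Big(1+\frac d{\sqrt t}\Big)\Big(\frac{\sqrt t}s\Big)^{1-\beta}.
\]
If $z\ge1$, then $z\varphi/s\lesssim d/t$ by \eqref{eq:distances}. Moreover,
$\sqrt z/s\le t^{-1/2}$ when $\rho\le2s$, and $\sqrt z/s\le z/s\le d/t$ when
$\rho>2s$. This proves \eqref{eq:gradient}.

Let $l=\|\hy-\widehat{y'}\|\le\sqrt t$. On the segment from $\hy$ to
$\widehat{y'}$, the distance $d(x,\cdot)$ varies by at most $l$. The integral of
$(1+\sqrt t/\|\cdot\|)^{1-\beta}$ over this segment is
$O(t^{(1-\beta)/2}l^\beta)$, also when the segment meets the origin. Integrating
\eqref{eq:gradient} and using $|A-B|\le(A+B)|\log A-\log B|$, we obtain
\eqref{eq:holder}.

An exponent greater than $1$ in \eqref{eq:holder} would make $h_t(x,\cdot)$
constant. Finally, fix $x\ne0$ and $t$, and take $\omega=\theta$. Then
$Z_1(\theta,\theta)>0$, and \eqref{eq:series} gives
$h_t(x,y)-h_t(x,-y)\sim Cs^b$ as $s\to0$, with $C>0$. This excludes exponents
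greater than $b$.
\end{proof}

\subsection{Poisson kernel estimates}
The subordination formula reads
\[
p_t(x,y)=\frac t{\sqrt\pi}\int_0^\infty e^{-t^2/(4\tau^2)}h_{\tau^2}(x,y)\,\frac{d\tau}{\tau^2}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Put $Q(\tau)=\Theta(\rho s/\tau^2)/V(x,y,\tau)$. By Lemma~\ref{lem:chains} and
\eqref{eq:growth}, the ratio $Q(\tau)/Q(\tau')$ and its reciprocal are bounded
by a constant times a fixed power of $\tau'/\tau$ when $\tau\le\tau'$. Hence,
for each fixed $c>0$,
\begin{equation}\label{eq:sub}
t\int_0^\infty e^{-c(t+d)^2/\tau^2}Q(\tau)\,\frac{d\tau}{\tau^2}
\asymp t\int_{t+d}^\infty Q(\tau)\,\frac{d\tau}{\tau^2}.
\end{equation}
Indeed, the contribution of $(0,t+d)$ to the left side is $O(tQ(t+d)/(t+d))$,
which is controlled by the contribution of $[t+d,2(t+d)]$ to the right side.
Since $\delta\le2$, we have
$\Theta(1+\rho s/(2\tau^2))\asymp\Theta(\rho s/\tau^2)$. Thus \eqref{eq:gauss} and
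\eqref{eq:sub} prove \eqref{eq:poisson}.

The inequality $|t^m\partial_t^m(te^{-t^2/(4\tau^2)})|\lesssim te^{-t^2/(8\tau^2)}$
justifies differentiation under the integral sign. With \eqref{eq:sub}, it gives
$|t^m\partial_t^mp_t|\lesssim p_t$. Put $l=\|\hy-\widehat{y'}\|$. For every
$\tau>0$,
\[
|h_{\tau^2}(x,y)-h_{\tau^2}(x,y')|\lesssim\Big(\frac lt\Big)^\beta\Big(\frac t\tau\Big)^\beta
\sum_{y''\in\{y,y'\}}\Big(1+\frac{d(x,y'')}\tau\Big)h_{\tau^2}(x,y'').
\]
This follows from \eqref{eq:holder} if $l\le\tau$, and is trivial otherwise. The
factors $(t/\tau)^\beta$ and $1+d(x,y'')/\tau$ are absorbed by the Gaussians, so
\eqref{eq:sub} yields \eqref{eq:poisson-holder}.

Let $A=t+d$ and $B=t+\|\hx-\hy\|\ge A$. For $\tau\ge A$, \eqref{eq:chains} and
\eqref{eq:distances} give $\Theta(\rho s/\tau^2)\lesssim\tau^2/\max\{\tau,B\}^2$.
By \eqref{eq:poisson} and \eqref{eq:growth},
\[
p_t(x,y)\lesssim\frac{tA^{n_0}}{V(x,y,A)}
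\Big(B^{-2}\int_A^B\tau^{-n_0}\,d\tau+B^{-1-n_0}\Big).
\]
Evaluating the integral gives \eqref{eq:poisson-endpoint} for $n_0\ne1$, and the
logarithmic bound for $n_0=1$.

Finally, suppose that $n_0=1$ and $k\ne0$. Then $n=1$. Take $y=-x$ and
$t<\rho/2$. We have $d=0$ and $Q(\tau)\asymp\tau\rho^{-N-1}$ for $\tau\le\rho$.
Thus $p_t(x,-x)\gtrsim t\rho^{-N-1}\log(\rho/t)$, whereas the right side of
\eqref{eq:poisson-endpoint} is comparable to $t\rho^{-N-1}$. The logarithm is
therefore necessary.
\end{proof}

\end{document}
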